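\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the Number of Adaptive Rounds Needed to Simulate a Quantum
Channel Using a Small Ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every quantum channel on a $d$-dimensional system can be implemented with
one ancilla qubit if about $\log d$ rounds of measurement and classical
feedback are allowed. Kotowski and Kotowski asked whether a constant number
of rounds is enough when the implementation only has to succeed with
constant probability. We show that the answer is negative, even if every
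round may contain an arbitrary projective measurement of the system and the
ancilla together. We also determine what $L$ rounds with a $k$-dimensional
ancilla achieve on the worst channel. For exact simulation with
$d\ge(k+2)^2$ and $d>k^{L+1}$, the optimal success probability lies between
$(k^{L+1}-k)/d$ and $k^{L+1}/d$. For approximate simulation, the optimal
fidelity equals $\min\{1,L\log k/\log d\}$ up to absolute constants, for all
$d$, $k$ and $L$, and postselection with constant probability does not change
this order. When $k$ and $L$ grow and $L\log k/\log d\to\gamma\in(0,1)$, with
$1/\gamma$ not an integer, the optimal fidelity converges to
$1/\lceil1/\gamma\rceil$.
\end{abstract}

\section{Introduction}

The subject of this paper is the implementation of quantum channels on a
device that has very little spare quantum memory. A channel on $\C^d$ can be
realized by one unitary operation on the system and an ancilla, but the
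ancilla may need dimension $d^2$. Classical resources can replace most of
it. The device may draw random numbers, measure and choose its next operation
according to the outcome, or report a failure and have the run discarded.
Each measurement with feedback takes time during which the quantum data must
be stored. The number of such \emph{rounds} is therefore a natural measure of
cost.

Two questions arise for a given number of rounds: with what probability a
channel can be reproduced exactly, and how accurately it can be reproduced
when errors are tolerated. Both were raised by Kotowski and Kotowski
\cite{KK}, who developed randomized simulation with a small ancilla for
unital channels. Their Question 6.1 asks whether \emph{every} channel can be
simulated with constant success probability, one ancilla qubit and a constant
number of adaptive rounds. They also list approximate simulation as an open
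problem.

The difficulty comes from measurements of the system itself. If only the
ancilla qubit is measured, each round at most doubles the number of Kraus
operators, and a counting argument shows that about $\log d$ rounds are
needed. A measurement of the system, however, can have $d$ outcomes. It also
confines the state to a smaller subspace, so that the rest of the space can
serve as a large ancilla in later rounds. For instance, resetting the system
to a fixed pure state requires $d$ Kraus operators but only one round.

The main contribution of this paper is a negative answer to the question of
\cite{KK}, with matching upper and lower bounds. The results for $L$ rounds
and a $k$-dimensional ancilla are the following.

\begin{itemize}
\item For $d\ge(k+2)^2$, the worst-case success probability of exact
simulation is $\min\{1,k^{L+1}/d\}$, up to an additive term of at most $k/d$.
In particular, for $n\ge4$ qubits and one ancilla qubit, $n-1$ rounds are
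necessary and sufficient to simulate every channel with certainty.
\item Every channel can be simulated, without postselection, with fidelity at
least a constant times $\min\{1,L\log k/\log d\}$ on every input.
\item In each dimension there is one channel for which this order cannot be
improved, for any $k$ and $L$. With one ancilla qubit and constant success
probability, this channel needs $\Omega(\log d)$ rounds at every fixed
nontrivial error.
\item When $k$ and $L$ both grow, the optimal fidelity approaches a staircase
function of $L\log k/\log d$ with values $1,\frac12,\frac13,\ldots$.
\end{itemize}

Several lines of work are related. Lloyd and Viola \cite{LV} showed that one
ancilla qubit with feedback can implement general open dynamics. Tree
constructions of logarithmic depth were given for measurements in \cite{AO}
and for channels in \cite{Shen}. The gate counts of such circuits, and of
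circuits with classical randomness, are studied in \cite{ICC}. A tree that
ends with a Naimark dilation is used in \cite{Ivashkov}. The achievability
part of our exact result is a direct combination of these trees with Choi's
description of extreme channels \cite{Choi}. When the output is classical,
much less is needed. Following \cite{SMO}, Kotowski and Oszmaniec \cite{KO}
proved that every measurement can be simulated with constant success
probability by projective measurements and one ancilla qubit. Our results
show that this does not extend to channels with quantum output. Our
approximate protocol samples Kraus operators and then renormalizes them, an
idea taken from measurement compression \cite{Winter} and the pretty good
measurement \cite{HW}. The hard channel uses weights that are spread evenly
over many scales, as in embezzling states \cite{vDH}. A similar spread causes
the communication cost of entanglement transformations \cite{HaydenWinter}.
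The new element in the converse is a way to control measurements with many
outcomes at all ranks simultaneously.

Section \ref{sec:prelim} defines the model and collects the tools. Section
\ref{sec:exact} treats exact simulation and Section \ref{sec:approx} treats
approximate simulation. Section \ref{sec:compare} compares the bounds, and
Section \ref{sec:concl} concludes. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$, $k\ge2$ and $L\ge1$ are integers, and $\log$ has base 2.
Standard basis vectors are written $e_1,e_2,\ldots$. The symbol $\|\cdot\|$
stands for the Euclidean norm of a vector or the operator norm of a matrix,
$\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_1$ for the trace norm and
$\preceq$ for the positive semidefinite order. All projectors are orthogonal.
A \emph{channel} is a map $\Phi(X)=\sum_aK_aXK_a^\dagger$ on $d\times d$
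matrices whose Kraus operators satisfy $\sum_aK_a^\dagger K_a=I$.

\subsection{Protocol Model and the Simulation Problems}

A $(k,L)$-\emph{protocol} acts on the workspace $\C^d\otimes\C^k$, with the
ancilla initially in the state $e_1$. It first draws a classical random seed
that is independent of the input. It then performs $L$ rounds. A round
consists of a unitary on the workspace followed by a projective measurement
of the workspace. The measurement may have any number of outcomes, with
projectors of any ranks. After the last round, the protocol applies one more
unitary, discards the ancilla, and either accepts or rejects. Every choice may
depend on the seed and on all earlier outcomes.

Restricting to the accepted runs and averaging over the seed gives a
completely positive, trace non-increasing map $\Psi$. We say that the protocol
\emph{realizes} $\Psi$.

Resetting the ancilla, or preparing any part of the workspace afresh, takes
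one round. Other conventions, in which a round contains a bounded number of
measurements and resets, change $L$ only by a constant factor. They therefore
give the same answer to the question of \cite{KK}.

\begin{problem}\label{prob:exact}
(Exact Simulation) Find
\[
q^*(d,k,L)=\inf_\Phi\ \sup\{q:\ q\Phi\text{ is realized by a
$(k,L)$-protocol}\},
\]
where the infimum is over all channels on $\C^d$.
\end{problem}

The fidelity of two states is $F(\tau,\sigma)=\|\sqrt\tau\sqrt\sigma\|_1^2$.

\begin{problem}\label{prob:approx}
(Approximate Simulation) Find
\[
F^*(d,k,L)=\inf_\Phi\ \sup_\Psi\ \inf_\psi\
F\big((\Phi\otimes\id)(\psi\psi^\dagger),(\Psi\otimes\id)(\psi\psi^\dagger)\big),
\]
where $\Psi$ is realized by a $(k,L)$-protocol that always accepts, and $\psi$
is a unit vector in $\C^d\otimes\C^d$.
\end{problem}

\subsection{Effect Trees}

A protocol can be described through ranks. An \emph{effect tree} is a finite
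rooted tree with all leaves at depth $L+1$. Each node $n$ carries a
$d\times d$ matrix $E_n\succeq0$, subject to three conditions.
\begin{enumerate}
\item The root carries $I$.
\item The children $c$ of a non-leaf node $n$ satisfy
\begin{equation}\label{eq:budget}
\sum_cE_c=E_n,\qquad\sum_c\rank E_c\le kd.
\end{equation}
\item A node at depth $L$ has at most $k$ children, and each leaf $o$ also
carries a $d\times d$ matrix $A_o$ with $A_o^\dagger A_o=E_o$.
\end{enumerate}
Each node at depth $L$ is marked as accepted or rejected, and its children
inherit the mark.

\begin{lemma}\label{lem:tree}
The maps realized by $(k,L)$-protocols with a fixed seed are exactly the maps
$X\mapsto\sum_{o\text{ accepted}}A_oXA_o^\dagger$ given by effect trees.
\end{lemma}
\begin{IEEEproof}
Given a protocol, let the nodes up to depth $L$ be its sequences of outcomes.
At node $n$, an input $x$ has become an unnormalized workspace vector $T_nx$.
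Put $E_n=T_n^\dagger T_n$. A child has $T_c=P_cUT_n$, where $U$ is unitary
and the projectors $P_c$ sum to the identity of the workspace. This gives
\eqref{eq:budget}. The leaves below a node $n$ at depth $L$ carry the $k$
matrices $(I\otimes e_i^\dagger)UT_n$, where $U$ is the final unitary.

Conversely, suppose that a node $n$ of a given tree has been reached with
$T_n^\dagger T_n=E_n$. If its depth is less than $L$, then \eqref{eq:budget}
allows us to split the workspace into orthogonal subspaces $W_c$ with
$\dim W_c\ge\rank E_c$. Choose $T_c:\C^d\to W_c$ with $T_c^\dagger T_c=E_c$.
The map $T'=\sum_cT_c$ satisfies $T'^\dagger T'=T_n^\dagger T_n$, so
$T'=UT_n$ for a unitary $U$. Apply $U$ and measure which $W_c$ contains the
state. At depth $L$, use the same argument with $T'x=\sum_iA_{o_i}x\otimes
e_i$, where the $o_i$ are the children of $n$.
\end{IEEEproof}

\begin{cor}\label{cor:rank}
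Let $R=\max\{kd,(k-1)k^{L-1}d\}$. A channel with Kraus operators $A_i$ such
that $\sum_i\rank A_i\le R$ is realized by a $(k,L)$-protocol that always
accepts.
\end{cor}
\begin{IEEEproof}
Put the operators one after another into bins of total rank at most $kd$,
and close a bin when the next operator does not fit. A closed bin has total
rank greater than $(k-1)d$, so at most $k^{L-1}$ bins are used. Place the bins
at depth $L-1$ of a $k$-ary tree. The children of a bin are its operators,
each followed by a single leaf. Give every node the sum of the
$A_i^\dagger A_i$ below it, and apply Lemma \ref{lem:tree}.
\end{IEEEproof}

\subsection{Fidelity and Random Unitary Matrices}

If $\tau=XX^\dagger$ and $\sigma=YY^\dagger$, polar decomposition gives
$\sqrt{F(\tau,\sigma)}=\|X^\dagger Y\|_1$. This is a form of Uhlmann's theorem
\cite{Uhlmann}. Let $u_a$ and $v_\alpha$ be the columns of $X$ and $Y$. Then
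every matrix $\Gamma$ with $\|\Gamma\|\le1$ satisfies
\begin{equation}\label{eq:Flower}
\sqrt{F(\tau,\sigma)}\ge\Big|\sum_{a,\alpha}\Gamma_{a\alpha}
\langle u_a,v_\alpha\rangle\Big|.
\end{equation}
If $\Pi$ is the projector onto the support of the state $\tau$, then
$\|X^\dagger\Pi Y\|_1\le\|X\|_F\|\Pi Y\|_F$ gives
\begin{equation}\label{eq:Fupper}
F(\tau,\sigma)\le\tr(\Pi\sigma).
\end{equation}

We use three standard facts in the construction of the hard channel. First,
for a Haar distributed $d\times d$ unitary $U$, unitary invariance gives
$\E[UMU^\dagger]=(\tr M/d)I$. Hence
\begin{equation}\label{eq:haar}
\E\|XUZ\|_F^2=\|X\|_F^2\|Z\|_F^2/d.
\end{equation}
Second, let $f$ be a real function of finitely many independent Haar
$d\times d$ unitaries that is 1-Lipschitz for the metric
$(\sum_l\|U_l-U_l'\|_F^2)^{1/2}$. Then \cite[Cor.~17]{Meckes}
\begin{equation}\label{eq:conc}
\Pr\{f\ge\E f+u\}\le e^{-du^2/12}\qquad(u>0).
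\end{equation}
Third, the unit ball of a normed space of real dimension $N$ contains a
$\frac14$-net with at most $9^N$ points, by comparison of volumes.

\section{Exact Simulation}\label{sec:exact}

The following theorem solves Problem \ref{prob:exact} up to an additive term
$k/d$.

\begin{thm}\label{thm:exact}
If $k^{L+1}\ge d$, then $q^*(d,k,L)=1$. If $k^{L+1}<d$ and $d\ge(k+2)^2$, then
\[
\frac{k^{L+1}-k}{d}\le q^*(d,k,L)\le\frac{k^{L+1}}{d}.
\]
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:exact}.
\end{IEEEproof}

For $k=2$ and fixed $L$, the success probability tends to zero as $d$ grows.
This answers the question of \cite{KK} in the negative.

The upper bound comes from a perturbation of the reset channel
$X\mapsto\tr(X)e_1e_1^\dagger$. After the perturbation, every nonzero linear
combination of the Kraus operators has almost full rank. An outcome of small
rank can then never lead to acceptance, so measurements with many outcomes are
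useless.

This obstruction is fragile, because the perturbed channel is arbitrarily
close to a channel that takes one round. Approximate simulation therefore
needs a separate analysis.

\section{Approximate Simulation}\label{sec:approx}

Section \ref{sub:bands} gives a protocol that works for every channel. Section
\ref{sub:hard} constructs a channel on which no protocol is better by more
than a constant factor.

\subsection{A Protocol Based on Spectral Bands}\label{sub:bands}

By Corollary \ref{cor:rank}, it is enough to approximate $\Phi$ by a random
channel whose Kraus operators have small total rank. Fix an integer $B\ge1$
and a real number $t>0$. The construction has three steps.
\begin{enumerate}
\item Split each Kraus operator into at most $B$ \emph{pieces} by dividing its
squared singular values into bands of ratio $d^{1/B}$.
\item Keep each piece $K_p$ independently with probability
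$\pi_p=\min\{1,t\|K_p\|^2\}$, and multiply the kept pieces by $\pi_p^{-1/2}$.
\item Renormalize the kept pieces to a channel, and implement this channel if
its total rank is small enough.
\end{enumerate}

\begin{thm}\label{thm:bands}
For every integer $B\ge1$ and every $t>0$,
\begin{equation}\label{eq:bands}
\sqrt{B\,F^*(d,k,L)}\ \ge\ \sqrt{\frac{t}{1+t}}-\frac{6t\,d^{1/B}}{k^L}.
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:bands}.
\end{IEEEproof}

The first step destroys the coherence between the bands, which costs a factor
$B$ in fidelity. In return, the expected total rank after sampling is at most
$2t\,d^{1+1/B}$. About $(\log_kd)/B$ rounds can handle this rank.

\subsection{A Channel That Is Hard to Approximate}\label{sub:hard}

Let $I_1,\ldots,I_J$ be disjoint nonempty subsets of $\{1,\ldots,d\}$, called
\emph{blocks}, and let $r_j=|I_j|$. Given a unitary $U_l$ for each index $l$
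in a block, define
\begin{equation}\label{eq:hard}
K_a=\sum_{j=1}^J\frac1{\sqrt{Jr_j}}\sum_{l\in I_j}e_le_a^\dagger U_l,
\qquad a=1,\ldots,d.
\end{equation}
Direct calculation gives $\sum_aK_a^\dagger K_a=I$ and
$\tr(K_a^\dagger K_{a'})=\delta_{aa'}$. Each block carries the same share
$1/J$ of the squared Frobenius norm of $K_a$, although the blocks may have
very different sizes. We choose the unitaries by the following lemma, and call
the resulting channel a \emph{block channel}.

\begin{lemma}\label{lem:unitaries}
There are unitaries $U_l$ such that all projectors $P,Q_1,\ldots,Q_J$ on
$\C^d$, of ranks $s,\rho_1,\ldots,\rho_J$ respectively, satisfy
\[
\sum_{j=1}^J\sum_{l\in I_j}\|Q_jU_lP\|_F^2\le
\frac{8s}{d}\sum_{j=1}^Jr_j\rho_j+672\Big(s+\sum_{j=1}^J\rho_j\Big).
\]
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:unitaries}.
\end{IEEEproof}

We test a protocol on the maximally entangled input
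$\Omega=d^{-1/2}\sum_ae_a\otimes e_a$. For a target channel $\Phi$ and a
realized map $\Psi$, write
\[
\tau=(\Phi\otimes\id)(\Omega\Omega^\dagger),\qquad
\sigma=(\Psi\otimes\id)(\Omega\Omega^\dagger),\qquad q=\tr\sigma,
\]
and let $\Pi$ be the projector onto the support of $\tau$.

\begin{thm}\label{thm:converse}
Let $\Phi$ be a block channel with $J=\lfloor\log(d+1)\rfloor$ and
$r_j=2^{j-1}$. For all $k$ and $L$, every $(k,L)$-protocol with $q>0$
satisfies
\[
F(\tau,\sigma/q)\le\frac{\tr(\Pi\sigma)}{q}\le
C\,\frac{L\log k+\log(1/q)}{\log d},
\]
where $C$ is an absolute constant.
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:converse}.
\end{IEEEproof}

The reason is as follows. As long as a protocol uses outcomes of large rank,
its tree has few nodes. Suppose instead that an outcome restricts the input
to a subspace of small dimension $s$. By Lemma \ref{lem:unitaries}, block $j$
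can then be reproduced well only for about $s/r_j$ independent combinations
of the Kraus operators. These combinations have little capacity for a much
smaller block $i$. The protocol thus loses the coherence between blocks whose
sizes differ by more than a factor $k^{O(L)}$.

The two theorems solve Problem \ref{prob:approx} up to constants.

\begin{cor}\label{cor:law}
For all $d$, $k$ and $L$,
\[
\frac1{1200}\min\Big\{1,\frac{L\log k}{\log d}\Big\}\le F^*(d,k,L)\le
\min\Big\{1,\ C\,\frac{L\log k}{\log d}\Big\}.
\]
\end{cor}
\begin{IEEEproof}
The upper bound is Theorem \ref{thm:converse} with $q=1$. For the lower bound,
take $B=\lceil\log d/(L\log k)\rceil$ and $t=1/143$ in \eqref{eq:bands}. Then
$d^{1/B}\le k^L$, so $BF^*\ge(1/12-6/143)^2>1/600$. Finally,
$B\le2\max\{1,\log d/(L\log k)\}$.
\end{IEEEproof}

The negative answer to the question of \cite{KK} also survives any fixed
nontrivial error in the diamond norm.

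\begin{cor}\label{cor:diamond}
Let $\Phi$ be the channel of Theorem \ref{thm:converse}. Suppose that a
$(k,L)$-protocol realizes $q\Phi'$, where $q>0$ and $\Phi'$ is a channel with
$\frac12\|\Phi'-\Phi\|_\diamond\le\epsilon<1$. Then
$q\le k^Ld^{-(1-\epsilon)/C}$.
\end{cor}
\begin{IEEEproof}
We have $\frac12\|\sigma/q-\tau\|_1\le\epsilon$ and $\tr(\Pi\tau)=1$. Hence
$\tr(\Pi\sigma)/q\ge1-\epsilon$, and Theorem \ref{thm:converse} applies.
\end{IEEEproof}

\section{Comparison of the Bounds}\label{sec:compare}

The constants in Corollary \ref{cor:law} are far apart. For a growing ancilla,
however, the protocol of Section \ref{sub:bands} is asymptotically optimal,
including its factor $1/B$.

\begin{thm}\label{thm:stairs}
Let $B\ge2$ be an integer and let $1/B<\gamma<1/(B-1)$. If $d$, $k$ and $L$
all tend to infinity with $L\log k/\log d\to\gamma$, then
$F^*(d,k,L)\to1/B$.
\end{thm}
\begin{IEEEproof}
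The proof is given in Appendix \ref{app:stairs}.
\end{IEEEproof}

Two examples show how differently exact and approximate simulation behave.

\begin{example}
Take $n\ge4$ qubits, one ancilla qubit and $L\le n-1$. By Theorem
\ref{thm:exact}, the worst-case success probability of exact simulation is
between $2^{L-n}$ and $2^{L+1-n}$. By Corollary \ref{cor:law}, the worst-case
fidelity is of order $L/n$. Each quantity is bounded away from zero only when
$L$ is of order $n$.
\end{example}

\begin{example}
Suppose that only the ancilla may be measured. The lower bound of Theorem
\ref{thm:exact} is still attained, since its proof uses a $k$-ary tree. So
measuring the system improves $q^*$ by at most $k/d$. For fidelity the
situation is different. With a fixed seed, such a protocol has at most
$k^{L+1}$ Kraus operators. For the reset channel, \eqref{eq:Fupper} bounds its
fidelity by the average of
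$d^{-1}\sum_o\|A_o^\dagger e_1\|^2\le k^{L+1}/d$. For fixed $k$ and $L$,
measuring the system therefore raises the worst-case fidelity from $O(1/d)$ to
order $1/\log d$.
\end{example}

\section{Conclusions}\label{sec:concl}

A constant number of adaptive rounds and one ancilla qubit cannot simulate all
channels with constant success probability, either exactly or approximately.
The required number of rounds has order $\log d$, which the known tree
constructions attain. With fewer rounds, the success probability of exact
simulation falls exponentially, whereas the best fidelity falls only linearly.

Theorem \ref{thm:stairs} assumes that the ancilla grows. For fixed $k$,
Theorem \ref{thm:bands} still gives the staircase as an asymptotic lower
bound, but we have not determined the exact limiting fidelity. We have also
not counted the gates needed to implement the unitary in each round.

\appendix

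\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}

We begin with achievability. The channels on $\C^d$ form a compact convex set
of finite dimension, and each extreme point has a representation with at most
$d$ Kraus operators \cite[Thm.~5]{Choi}. The seed can select an extreme point.
It is thus enough to treat a channel with Kraus operators $K_1,\ldots,K_d$,
some of which may be zero.

Take the full $k$-ary tree of depth $L+1$. It satisfies the rank condition in
\eqref{eq:budget} automatically. If $d\le k^{L+1}$, place the $K_a$ on the
leaves, fill the other leaves with zeros, and always accept. Otherwise, let
the seed choose a uniformly random set $\mathcal S$ of $k^{L+1}-k$ indices.
Place the corresponding operators on the leaves outside one group of $k$
siblings. That group carries $(I-\sum_{a\in\mathcal S}K_a^\dagger K_a)^{1/2}$
and zeros, and it alone is rejected. By Lemma \ref{lem:tree}, the realized map
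is $\frac{k^{L+1}-k}{d}\Phi$.

For the converse, put $r=d-\lceil\sqrt d\rceil$. We need a large space of
matrices of rank at least $r$, and use the diagonal construction of
\cite{CMW}. Consider the $(d-1)\times(d-1)$ matrices with the following two
properties. Every diagonal of length $\ell<r$ vanishes. Every diagonal of
length $\ell\ge r$ equals $(g(1),\ldots,g(\ell))$ for some polynomial $g$ of
degree at most $\ell-r$. These matrices form a space of dimension
\[
(d-r)+2\sum_{i=1}^{d-r-1}i=(d-r)^2\ge d.
\]
In a nonzero element, the uppermost nonzero diagonal has at least $r$ nonzero
entries. Their rows and columns form an invertible triangular submatrix, so
the rank is at least $r$.

Choose $d$ linearly independent elements of this space. Add a zero first row
and a zero first column to each, and call the results $G_1,\ldots,G_d$. For
$\delta>0$, set
\[
S=I+\delta^2\sum_aG_a^\dagger G_a,\qquad
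K_a=(e_1e_a^\dagger+\delta G_a)S^{-1/2}.
\]
Since $e_1^\dagger G_a=0$, these operators define a channel $\Phi_\delta$.
Every nonzero element of their span $\mathcal K$ has rank at least $r$.
Moreover,
\[
e_1^\dagger\Phi_\delta(I)e_1=\tr S^{-1}\longrightarrow d\qquad(\delta\to0).
\]

Suppose that a protocol realizes $q\Phi_\delta$. The support of its Choi
matrix lies in the vectorization of $\mathcal K$. By positivity, for almost
every seed all accepted $A_o$ belong to $\mathcal K$. Fix such a seed. Every
accepted leaf with $A_o\ne0$ has rank at least $r$, and so do its ancestors.

Since $k+1\le\sqrt d-1$, we have $(k+1)\lceil\sqrt d\rceil<d$, that is,
$(k+1)r>kd$. By \eqref{eq:budget}, each node has at most $k$ children of rank
at least $r$. There are therefore at most $k^{L+1}$ accepted leaves with
$A_o\ne0$, and each has $\|A_o\|\le1$. Averaging over the seed gives
\[
q\,\tr S^{-1}=\E\sum_{o\text{ accepted}}\|A_o^\dagger e_1\|^2\le k^{L+1}.
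\]
Letting $\delta\to0$ completes the proof.

\subsection{Proof of Theorem \ref{thm:bands}}\label{app:bands}

Let $K_a$ be nonzero Kraus operators of $\Phi$. Put $b=d^{1/B}$ and
$\lambda_a=\|K_a\|^2$. For $1\le j<B$, let $K_{a,j}$ be the part of the
singular value decomposition of $K_a$ with squared singular values in
$(\lambda_ab^{-j},\lambda_ab^{1-j}]$. Let $K_{a,B}$ be the remaining part.
Index the nonzero pieces by $p=(a,j)$, and write $D_p=K_p^\dagger K_p$ and
$\rho_p=\rank K_p$. The pieces of one operator have orthogonal ranges, and
$\sum_pD_p=I$.

For $j<B$ we have $\|D_p\|\rho_p\le b\tr D_p$. For $j=B$ we have$\|D_p\|\rho_p\le\lambda_ab^{1-B}d=b\lambda_a\le b\tr(K_a^\dagger K_a)$.
Therefore
\begin{equation}\label{eq:cost}
\sum_p\|D_p\|\rho_p\le2bd.
\end{equation}

The seed is a random set $\omega$ that contains each piece $p$ independently
with probability $\pi_p=\min\{1,t\|D_p\|\}$. Define
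\[
S=\sum_{p\in\omega}D_p/\pi_p,\qquad Z=\sum_{p\in\omega}\rho_p.
\]
Call $\omega$ \emph{good} if $Z\le R$, where $R$ is as in Corollary
\ref{cor:rank}, and \emph{bad} otherwise. Note that $R\ge2d$ and $R\ge
k^Ld/2$.

We first bound the probability of a bad seed. Such a seed satisfies
\[
\sum_{p,p'\in\omega,\ p\ne p'}\rho_p\rho_{p'}\ge Z(Z-d)>R^2/2.
\]
The expectation of the left side is at most $(\E Z)^2$, and $\E Z\le2tbd$ by
\eqref{eq:cost}. Markov's inequality gives
\begin{equation}\label{eq:bad}
\Pr\{\omega\text{ is bad}\}\le32\,t^2b^2/k^{2L}.
\end{equation}

We next bound $\E S^{1/2}$ from below. Put $\kappa=1+1/t$. We have $\E S=I$,
and independence gives
\[
\E S^2=I+\sum_p(\pi_p^{-1}-1)D_p^2\preceq I+t^{-1}\sum_pD_p=\kappa I.
\]
For $x\ge0$, the inequality $\sqrt x\ge\frac32\kappa^{-1/2}x-\frac12
\kappa^{-3/2}x^2$ holds. Indeed, with $x=\kappa y^2$ it reads
$y(y-1)^2(y+2)\ge0$. Applying it to $S$ and taking expectations yields
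\begin{equation}\label{eq:root}
\E S^{1/2}\preceq I\quad\text{and}\quad\kappa^{-1/2}I\preceq\E S^{1/2},
\end{equation}
where the first relation follows from $\sqrt x\le(1+x)/2$.

We now define the protocol. For a bad seed, it applies the identity channel.
For a good seed, put
\[
\mathcal H=\Big(\bigoplus_{p\in\omega}\ran K_p\Big)\oplus\C^{\max\{0,d-Z\}},
\qquad Tx=\big(\pi_p^{-1/2}K_px\big)_{p\in\omega}\oplus0.
\]
Then $T^\dagger T=S$ and $d\le\dim\mathcal H\le R$. Hence $T=VS^{1/2}$ for an
isometry $V:\C^d\to\mathcal H$. Regard each summand of $\mathcal H$ as a
subspace of $\C^d$. The components of $V$ are then the Kraus operators of a
channel, and their ranks sum to at most $R$. The protocol realizes this
channel by Corollary \ref{cor:rank}.

Let $A_{\omega,p}$ be the component with values in $\ran K_p$. For $p=(a,j)$,
orthogonality of the ranges gives $K_a^\dagger A_{\omega,p}=K_p^\dagger
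A_{\omega,p}$. Therefore
\begin{equation}\label{eq:overlap}
\sum_{p=(a,j)\in\omega}\pi_p^{-1/2}K_a^\dagger A_{\omega,p}
=T^\dagger V=S^{1/2}.
\end{equation}

Fix an input $\psi$, and omit the identity on the reference system from the
notation. In \eqref{eq:Flower}, take $u_a=K_a\psi$. The vectors $v_\alpha$ for
the output of the protocol include $\sqrt{\Pr(\omega)}A_{\omega,p}\psi$ for
all good $\omega$ and $p\in\omega$. For these columns, set
\[
\Gamma_{a,(\omega,p)}=\sqrt{\frac{\Pr(\omega)}{B\pi_p}}\quad\text{if $p$ is a
piece of $K_a$},
\]
and set all other entries of $\Gamma$ to zero. The rows of $\Gamma$ have
disjoint supports. Each row has norm at most 1, because $K_a$ has at most $B$
pieces. So $\|\Gamma\|\le1$, and the fidelity $F$ on the input $\psi$
satisfies
\begin{align*}
\sqrt{BF}&\overset{(a)}{\ge}\E\big[\langle\psi,S^{1/2}\psi\rangle\,
\mathbf 1_{\omega\text{ good}}\big]\\
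&\overset{(b)}{\ge}\E\langle\psi,S^{1/2}\psi\rangle-
\sqrt{\Pr\{\omega\text{ is bad}\}}\\
&\overset{(c)}{\ge}\kappa^{-1/2}-6tb/k^L.
\end{align*}
Here
\begin{quote}
(a) combines \eqref{eq:Flower} with \eqref{eq:overlap};

(b) is the Cauchy--Schwarz inequality, with
$\E\langle\psi,S^{1/2}\psi\rangle^2\le\E\langle\psi,S\psi\rangle=1$;

(c) uses \eqref{eq:bad} and \eqref{eq:root}.
\end{quote}
The protocol does not depend on $\psi$, so \eqref{eq:bands} follows.

\subsection{Proof of Lemma \ref{lem:unitaries}}\label{app:unitaries}

Let the $U_l$ be independent Haar unitaries. The claim is trivial if $s=0$ or
if all $\rho_j=0$. Fix any other choice of ranks, and put
$N=s+\sum_j\rho_j$ and $\mu=(s/d)\sum_jr_j\rho_j$. For matrices
$X_j\in\C^{\rho_j\times d}$ and $Z\in\C^{d\times s}$, define
\[
f(X,Z)=\Big(\sum_j\sum_{l\in I_j}\|X_jU_lZ\|_F^2\Big)^{1/2}.
\]
Give $X=(X_j)_j$ the norm $\max_j\|X_j\|$, and give $Z$ the operator norm. Let
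$f^*$ be the maximum of $f$ over the two unit balls. The left side of the
lemma is at most $(f^*)^2$.

Choose $\frac14$-nets of the two balls. They contain at most $9^{2dN}$ pairs.
Since $f$ is the norm of a bilinear map, moving each argument to a nearest net
point changes $f$ by at most $f^*/2$ in total. Hence $f^*$ is at most twice
the maximum of $f$ over the net pairs.

For a fixed pair, $f$ is 1-Lipschitz in the unitaries, and $\E f\le\sqrt\mu$
by \eqref{eq:haar}. By \eqref{eq:conc},
\[
\Pr\{f\ge\sqrt\mu+\sqrt{84N}\}\le e^{-7dN}.
\]
At most $(J+1)^N\le e^{dN}$ choices of ranks have a given sum $N$. The total
failure probability, over all ranks and net pairs, is therefore at most
\[
\sum_{N\ge1}(81e^{-6})^{dN}<1.
\]
So some choice of the unitaries gives
$(f^*)^2\le4(\sqrt\mu+\sqrt{84N})^2\le8\mu+672N$ for all ranks.

\subsection{Proof of Theorem \ref{thm:converse}}\label{app:converse}

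We start with an arbitrary block channel and a fixed effect tree. For an
accepted leaf $o$, put $x_{o,l}=A_o^\dagger e_l$. For a rejected leaf, put
$x_{o,l}=0$. By \eqref{eq:budget}, $x_{o,l}\in\ran E_n$ for every node $n$ on
the path to $o$. Also,
\begin{equation}\label{eq:povm}
\sum_{o,l}x_{o,l}x_{o,l}^\dagger\preceq I,\qquad\sum_{o,l}\|x_{o,l}\|^2=qd.
\end{equation}
Define
\[
y_{o,j}=r_j^{-1/2}\sum_{l\in I_j}U_lx_{o,l},\qquad
w_{o,j}=\sum_{l\in I_j}\|x_{o,l}\|^2.
\]
Then $\|y_{o,j}\|^2\le w_{o,j}$ and $\sum_{o,j}w_{o,j}\le qd$.

The operators \eqref{eq:hard} are orthonormal for the Frobenius inner product.
For an accepted leaf,
$\tr(A_o^\dagger K_a)=J^{-1/2}e_a^\dagger\sum_jy_{o,j}$. Hence
\begin{equation}\label{eq:test}
\tr(\Pi\sigma)=\frac1d\sum_{o\text{ accepted}}\sum_a|\tr(A_o^\dagger K_a)|^2
=\frac1{Jd}\sum_o\Big\|\sum_jy_{o,j}\Big\|^2.
\end{equation}
For every $d\times d$ matrix $G$, the Cauchy--Schwarz inequality and
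\eqref{eq:povm} give
\begin{equation}\label{eq:capacity}
\sum_o\|Gy_{o,i}\|^2\le\sum_{l\in I_i}\sum_o\|GU_lx_{o,l}\|^2
\le r_i\|G\|_F^2.
\end{equation}

We now cut the tree according to rank. For an integer $m\ge1$, let $n_m(o)$
be the first node on the path from the root to $o$ whose rank is at most
$2^{-m}d$. If there is no such node, put $n_m(o)=o$. Let $\mathcal C_m$ be the
set of all the nodes $n_m(o)$. The node $n_m(o)$ determines $n_{m'}(o)$ for
every $m'\le m$. Call block $j$ \emph{$m$-large} if $r_j\ge672\cdot2^m$, and
put
\[
M_m=2^{11}(k2^m)^{L+2}.
\]

\begin{lemma}\label{lem:cut}
For each $m\ge1$, there are projectors $Q^{(m)}_{n,j}$, indexed by
$n\in\mathcal C_m$ and $1\le j\le J$, such that $Q^{(m)}_{n,j}=I$ whenever
$j$ is not $m$-large, and
\begin{gather}
\big\|(I-Q^{(m)}_{n_m(o),j})y_{o,j}\big\|^2\le10\cdot2^{-m}w_{o,j}
\quad\text{for all $o$ and $j$},\label{eq:tail}\\
\sum_{n\in\mathcal C_m}\ \sum_{j\ m\text{-large}}r_j\rank Q^{(m)}_{n,j}
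\le M_md.\label{eq:ranks}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Only the $m$-large blocks need attention. First let $n\in\mathcal C_m$ have
$s_n=\rank E_n\le2^{-m}d$. Let $P$ be the projector onto $\ran E_n$, and put
\[
H_j=r_j^{-1}\sum_{l\in I_j}U_lPU_l^\dagger.
\]
Let $Q^{(m)}_{n,j}$ be the spectral projector of $H_j$ for the eigenvalues
greater than $10\cdot2^{-m}$, and let $\rho_j$ be its rank. If $n_m(o)=n$,
then every vector $z$ satisfies
\[
|\langle z,y_{o,j}\rangle|^2=r_j^{-1}\Big|\sum_{l\in I_j}
\langle PU_l^\dagger z,x_{o,l}\rangle\Big|^2\le\langle z,H_jz\rangle\,w_{o,j}.
\]
Taking unit vectors $z$ in the kernel of $Q^{(m)}_{n,j}$ proves
\eqref{eq:tail}.

Apply Lemma \ref{lem:unitaries} with these projectors for the $m$-large
blocks and with zero for the other blocks. Write $\tilde\rho$ for the sum of
$r_j\rho_j$ over the $m$-large blocks. Since $672\rho_j\le2^{-m}r_j\rho_j$
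for these blocks, we obtain
\[
10\cdot2^{-m}\tilde\rho\le\sum_{j\ m\text{-large}}r_j\tr(Q^{(m)}_{n,j}H_j)
\le8\cdot2^{-m}\tilde\rho+672s_n+2^{-m}\tilde\rho.
\]
Thus $n$ contributes at most $672\cdot2^ms_n$ to \eqref{eq:ranks}.

Every other element of $\mathcal C_m$ is a leaf $o$ of rank greater than
$2^{-m}d$. For such a leaf, let $Q^{(m)}_{o,j}$ project onto the span of
$y_{o,j}$. Then \eqref{eq:tail} is immediate, and the contribution to
\eqref{eq:ranks} is at most $\sum_jr_j\le d$.

It remains to count. By \eqref{eq:budget}, a node has fewer than $k2^m$
children of rank greater than $2^{-m}d$. Ranks do not increase along a path,
so the tree has at most $\nu=2(k2^m)^{L+1}$ nodes of such rank. Each node of
the first kind in $\mathcal C_m$ is a child of one of them. Hence the ranks
$s_n$ of the nodes of the first kind sum to at most $\nu kd$. The left side of
\eqref{eq:ranks} is therefore at most $(672\cdot2^mk+1)\nu d\le M_md$.
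\end{IEEEproof}

Now specialize to $r_j=2^{j-1}$, and assume that $q>0$ for the fixed tree. We
combine the cuts for all $m$. Let $R^{(m)}_{o,j}$ be the projector onto the
sum of the ranges of $Q^{(m')}_{n_{m'}(o),j}$ for $1\le m'\le m$, and put
$R^{(0)}_{o,j}=0$. The differences
\[
\Delta^{(m)}_{o,j}=R^{(m)}_{o,j}-R^{(m-1)}_{o,j}
\]
are projectors, and they have the following properties.
\begin{itemize}
\item They sum to $I$ over $m$, since no block is $m$-large once $m$ is large
enough.
\item $\Delta^{(m)}_{o,j}$ depends on $o$ only through $n_m(o)$, and its rank
is at most that of $Q^{(m)}_{n_m(o),j}$.
\item With $\epsilon_m=20\cdot2^{-m}$, we have
$\|\Delta^{(m)}_{o,j}y_{o,j}\|^2\le\epsilon_mw_{o,j}$. For $m\ge2$ this follows
from \eqref{eq:tail} at level $m-1$. For $m=1$ it follows from
$\|y_{o,j}\|^2\le w_{o,j}$.
\end{itemize}
Let $Y_j^{(m)}=(\Delta^{(m)}_{o,j}y_{o,j})_o$, a vector in $\bigoplus_o\C^d$.
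Then
\begin{equation}\label{eq:energy}
\sum_j\|Y_j^{(m)}\|^2\le\epsilon_mqd.
\end{equation}

Fix $m$ and drop the superscript. For an integer $\delta\ge1$, put
$c_\delta=\sum_{j>\delta}|\langle Y_{j-\delta},Y_j\rangle|$. By
\eqref{eq:energy}, we always have $c_\delta\le\epsilon_mqd$. We show that
$c_\delta$ decays geometrically once $\delta$ exceeds
\[
h=\Big\lceil\log\frac{M_m}{\epsilon_mq}\Big\rceil.
\]

Let $\delta>h$, $j>\delta$ and $i=j-\delta$. Since
$r_j\ge2^h\ge672\cdot2^m$, block $j$ is $m$-large. Put
$\beta_j=r_j\sum_{n\in\mathcal C_m}\rank Q_{n,j}$. The matrix
$\Delta_{o,j}\Delta_{o,i}$ depends only on $n=n_m(o)$, and its squared
Frobenius norm is at most $\rank Q_{n,j}$. Applying \eqref{eq:capacity}
separately for each $n\in\mathcal C_m$ gives
\[
|\langle Y_i,Y_j\rangle|\le
\Big(\sum_o\|\Delta_{o,j}\Delta_{o,i}y_{o,i}\|^2\Big)^{1/2}\|Y_j\|
\le2^{-\delta/2}\sqrt{\beta_j}\,\|Y_j\|.
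\]
Sum over $j$, and use the Cauchy--Schwarz inequality with \eqref{eq:ranks} and
\eqref{eq:energy}. The result is
\[
c_\delta\le2^{-\delta/2}\sqrt{M_md\cdot\epsilon_mqd}
\le2^{-(\delta-h)/2}\epsilon_mqd.
\]
It follows that
\[
\Big\|\sum_jY_j\Big\|^2\le\sum_j\|Y_j\|^2+2\sum_{\delta\ge1}c_\delta
\le(2h+6)\epsilon_mqd.
\]

Put $\Lambda=L\log k+\log(1/q)$, so that $\Lambda\ge1$. The definition of $h$
gives
\[
h\le8+m+(L+2)(\log k+m)+\log(1/q)\le15m\Lambda.
\]
Hence $\|\sum_jY_j^{(m)}\|^2\le720\,m2^{-m}\Lambda qd$. By \eqref{eq:test} and
the triangle inequality over $m$,
\[
\tr(\Pi\sigma)\le\frac{720\,q\Lambda}{J}
\Big(\sum_{m\ge1}\sqrt{m2^{-m}}\Big)^2
\le\frac{C\,q\,(L\log k+\log(1/q))}{\log d}.
\]
The last step holds with an absolute constant $C$, because the series
converges and $J\ge\frac12\log d$.

This proves the bound for a fixed seed. It also holds when $q=0$, with the
right side read as zero. Both $\tr(\Pi\sigma)$ and $q$ are linear in the
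distribution of the seed, and the right side is concave in $q$. Jensen's
inequality therefore extends the bound to all protocols. The statement about
fidelity follows from \eqref{eq:Fupper}.

\subsection{Proof of Theorem \ref{thm:stairs}}\label{app:stairs}

Since $\gamma>1/B$, we have $d^{1/B}/k^L\to0$. Theorem \ref{thm:bands} gives
$\liminf F^*\ge t/(B(1+t))$ for every fixed $t$. Hence $\liminf F^*\ge1/B$.

For the upper bound, take a block channel with
\[
J=B,\qquad r_j=\big\lfloor(d/B)^{(j-1)/(B-1)}\big\rfloor,
\]
and any effect tree that always accepts. Fix $m$. As $k$ and $L$ tend to
infinity,
\[
\log M_m=11+(L+2)(\log k+m)=(\gamma+o(1))\log d.
\]
For $i<j$ we have $r_j/r_i\ge d^{1/(B-1)-o(1)}$. Thus $M_mr_i/r_j\to0$, and
block $j$ is eventually $m$-large.

Use the notation of Appendix \ref{app:converse}, and write
$Q_o=Q^{(m)}_{n_m(o),j}$. Then
\begin{align*}
\Big|\sum_o\langle y_{o,i},y_{o,j}\rangle\Big|
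&\le\sum_o\|Q_oy_{o,i}\|\,\|y_{o,j}\|+\sum_o\|y_{o,i}\|\,\|(I-Q_o)y_{o,j}\|\\
&\le d\sqrt{M_mr_i/r_j}+d\sqrt{10\cdot2^{-m}}.
\end{align*}
Both sums are bounded by the Cauchy--Schwarz inequality. The first also uses
\eqref{eq:capacity} for each node of $\mathcal C_m$, followed by
\eqref{eq:ranks}. The second uses \eqref{eq:tail}.

Since $\sum_{o,j}\|y_{o,j}\|^2\le d$, formula \eqref{eq:test} yields
\[
\tr(\Pi\sigma)\le\frac1B+(B-1)\sqrt{10\cdot2^{-m}}+o(1).
\]
The error term is uniform over all trees, so the bound also holds after
averaging over the seed. Apply \eqref{eq:Fupper}, take the upper limit, and
then let $m\to\infty$. This gives $\limsup F^*\le1/B$.

\end{document}
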